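# On Extrinsic Information of Good Codes Operating Over Memoryless Channels: A Proof Without Derivatives

Claude

*Autonomous unpublished manuscript*

*Abstract:* We give a short proof of the theorem of Peleg, Sanderovich and Shamai that the Extrinsic Information Transfer (EXIT) chart of every good (capacity achieving) code is a step function of the channel quality. Earlier proofs differentiate mutual information along a family of channels. We compare just two channels, using the chain rule for divergence and Pinsker's inequality. One argument covers the binary input Gaussian channel, the binary symmetric and erasure channels, and the sufficiently transparent discrete channels with incremental noisiness. It also covers the Gaussian channel with any finite constellation, which the original report treated only heuristically. For the three binary channels it gives an explicit bound at every block length.

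## I Introduction

The Extrinsic Information (EI) of a code measures what is learned about a transmitted symbol from the channel outputs at all the other positions. Peleg, Sanderovich and Shamai [1] showed that the average EI of a good code tends to zero when capacity is below the code rate, and to a positive constant when capacity is above it. Such a code therefore has nothing to feed back in an iterative receiver whose first pass is made at a rate above capacity.

Part 1 of [1] treats the binary input Additive White Gaussian Noise (AWGN) channel. It uses the identity of Guo, Shamai and Verdú [2] between the derivative of mutual information and the minimum mean square error. It selects a signal to noise ratio (SNR) at which a certain derivative is small, discards exceptional positions, and converts estimation errors back into information. Part 2 follows a similar plan for discrete channels, using the GEXIT function [3]. It is carried out for the Binary Symmetric Channel (BSC) and the Binary Erasure Channel (BEC), and outlined for a wider class. The BEC case also follows from the area theorem [4].

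The shortest earlier proof that we know for the Gaussian case is that of Bhattad and Narayanan [5, Section VI]. It integrates the identity of [2], and so is specific to Gaussian noise. It also argues directly at the limit, taking the rate to equal capacity and the decoding to be perfect.

Our proof starts from a known elementary fact: the output of a good code is close, in divergence per symbol, to an independent sequence [6, Theorem 15], [7]. This fact is quoted in [1] as well. When the output is degraded, the chain rule splits the divergence into a term for the degraded output and a term conditioned on it. Polyanskiy and Verdú [8] observe that the first term is small. We use the second. Conditioning on the whole degraded word exposes the extrinsic information at all positions at once, and Pinsker's inequality then bounds it. Conditioning on a degraded output is itself a familiar device from Wyner's wiretap converse [9]. No derivative formula, area theorem or information combining bound is needed, and the two parts of [1] need not be treated separately.

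Notations: I, H and D denote mutual information, entropy and Kullback-Leibler divergence, in nats, and h is the binary entropy function. Bold letters are vectors of length n, and $\mathbf Z'_i$ is $\mathbf Z$ with its i-th entry deleted. Limits are taken as $n\to\infty$.

## II Models and definitions

*1. Channel model:*

The code is designed for a memoryless channel $W(y|x)$ of capacity C. The input X takes $M\ge2$ values. The output Y is discrete or has a density, and integrals stand for sums in the discrete case. A degraded output Z is obtained by passing Y through a second memoryless channel V, so that $X-Y-Z$ is a Markov chain.

Fix a capacity achieving input distribution $p^*$ for W. Let Q be the law of $(X,Y,Z)$ when $X\sim p^*$. We use the standard optimality condition

$$D\big(W(\cdot|x)\,\|\,Q_Y\big)\le C\quad\text{for every }x. \tag{1}$$

To recall why it holds, mix $p^*$ with a mass t at x, and let $Q_t$ be the resulting output law. The mutual information is at least $(1-t)C+tD(W(\cdot|x)\|Q_t)$ and at most C. Hence $D(W(\cdot|x)\|Q_t)\le C$, and lower semicontinuity gives (1) as $t\downarrow0$. In particular, each $W(\cdot|x)$ has a density with respect to $Q_Y$.

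Three properties of the channels will be used.

- *Transparency:* the M laws $W(\cdot|x)$ are linearly independent.
- *Strict degradation:* if $\varphi(Y)=\psi(Z)$ almost surely under Q, then $\varphi(Y)$ is almost surely constant. That is, Y and Z have no common part in the sense of Gács and Körner [10].
- *Overlap:* $\alpha=\min_{a\ne b}\int\min\{W(y|a),W(y|b)\}\,dy>0$. This is needed only for the upper level of the step.

The channels of [1] come in families ordered by degradation and indexed by a noisiness w, such as 1/SNR. Here W is the member at the design point $w_0$. Appendix B checks that in all these families W is transparent, every $w>w_0$ gives a strict degradation, and W has overlap whenever the family contains some $w<w_0$.

*2. The good code:*

The word $\mathbf X$ is uniform on a code of length n and rate $R_n$, and its outputs are $\mathbf Y$ and $\mathbf Z$. A sequence of codes is *good* for W if $R_n\to R=C$ and the code symbols can be estimated from $\mathbf Y$ with average error probability $e_n\to0$. Vanishing block error probability implies the latter requirement. Fano's inequality gives $H(\mathbf X|\mathbf Y)\le n[h(e_n)+e_n\ln M]$, so

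$$\delta_n:=C-\frac1nI(\mathbf X;\mathbf Y)\to0. \tag{2}$$

Degradation cannot increase capacity. Thus, within a family, $C(w)<R$ forces $w>w_0$, and $C(w)>R$ forces $w<w_0$.

*3. The Extrinsic Information:*

The extrinsic message at position i is the random probability vector

$$\pi_i(x)=P(X_i=x\mid\mathbf Z'_i).$$

The channels are memoryless. Hence, given $\mathbf Z'_i$, the triple $(X_i,Y_i,Z_i)$ is a single use of W and V with input distribution $\pi_i$. The average extrinsic information is

$$EI(\mathbf Z)=\frac1n\sum_{i=1}^nI(X_i;\mathbf Z'_i)=\frac1n\sum_{i=1}^n\big[H(X_i)-E\,H(\pi_i)\big], \tag{3}$$

and it is defined in the same way for the output of any other channel.

## III EXIT chart of good codes

We begin with the upper level of the step. If W is transparent and has overlap, then every good code sequence satisfies

$$EI\to H(p^*) \tag{4}$$

over W, and over every channel of which W is a degraded version. This is the easier half, and it is proved in Appendix A. The main assertion concerns the lower level.

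***Proposition:*** *Let W be transparent and let Z be a strict degradation of its output. Then every code sequence that is good for W satisfies*

$$EI(\mathbf Z)\to0\qquad\text{and}\qquad\frac1n\sum_{i=1}^nH(X_i)\to H(p^*). \tag{5}$$

Proof: We show that the messages $\pi_i$ approach the constant $p^*$. For a real vector v with $\sum_xv(x)=0$, put

$$L_v(y)=\sum_xv(x)\frac{W(y|x)}{Q_Y(y)},\qquad \|v\|=E_Q\Big|L_v(Y)-E_Q[L_v(Y)\mid Z]\Big|.$$

This is a seminorm because $L_v$ is linear in v, and it does not depend on the code or on n. It is in fact a norm. If $\|v\|=0$, then $L_v(Y)$ is a function of Z, so it is constant by strict degradation. Its mean is $\sum_xv(x)=0$, so it vanishes, and transparency gives $v=0$.

By (1),

$$I(\mathbf X;\mathbf Y)+D(P_{\mathbf Y}\|Q_Y^n)=\sum_{i=1}^nE\,D\big(W(\cdot|X_i)\,\|\,Q_Y\big)\le nC.$$

Therefore

$$\begin{aligned}
n\delta_n\ \ge\ D(P_{\mathbf Y}\|Q_Y^n)
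&=D(P_{\mathbf Y\mathbf Z}\|Q_{YZ}^n)\\
&\ge E\,D\Big(P_{\mathbf Y|\mathbf Z}\,\Big\|\,\prod_{i=1}^nQ_{Y|Z=Z_i}\Big)\\
&\ge\sum_{i=1}^nE\,D\big(P_{Y_i|\mathbf Z}\,\|\,Q_{Y|Z=Z_i}\big).
\end{aligned}\tag{6}$$

The equality holds because both laws produce $\mathbf Z$ from $\mathbf Y$ by the same channel. The second line is the chain rule, with the term $D(P_{\mathbf Z}\|Q_Z^n)$ dropped. The third holds because divergence from a product law is at least the sum of the divergences of the marginals.

Now condition the i-th term on $\mathbf Z'_i$, which fixes $v=\pi_i-p^*$. The term becomes the divergence between two laws of the pair $(Y_i,Z_i)$:

- the true conditional law, whose density with respect to $Q_{YZ}$ is $1+L_v(Y)$;
- the law obtained by keeping $Z_i$ and redrawing $Y_i$ from $Q_{Y|Z=Z_i}$, whose density is $1+E_Q[L_v(Y)\mid Z]$.

The $L^1$ distance between these laws is exactly $\|v\|$. By Pinsker's inequality their divergence is at least $\frac12\|v\|^2$. Thus (6) gives

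$$\frac1n\sum_{i=1}^nE\,\|\pi_i-p^*\|^2\le2\delta_n. \tag{7}$$

Let J be an independent, uniformly chosen position. By (2) and (7), $\pi_J\to p^*$ in probability. Concavity of entropy gives

$$E\,H(\pi_J)\le\frac1n\sum_{i=1}^nH(X_i)\le H(E\,\pi_J).$$

Both outer terms tend to $H(p^*)$, since entropy is bounded and continuous on the simplex. In view of (3), this proves (5). ∎

Remarks:

1. For each family of channels in [1], (4) and (5) give the step function

$$\lim_{n\to\infty}EI(w)=\begin{cases}0,&C(w)<R,\\ H(p^*),&C(w)>R.\end{cases}$$

The height is positive, since $H(p^*)\ge C>0$. When $p^*$ is uniform it is $\ln M$, the value stated in [1], which is one bit for the AWGN channel with binary input, the BSC and the BEC. When $p^*$ is not uniform, (3) and (5) show that this value must be replaced by $H(p^*)$.

2. For the three binary channels, (7) gives an explicit bound with no conditions to verify. Label the inputs $\pm1$ and let $m_i=\pi_i(1)-\pi_i(-1)$. Let $b_Y<b_Z$ be the optimal error probabilities for one uncoded uniform bit observed through Y and through Z. Then $L_{\pi_i-p^*}(Y)=m_iE_Q[X|Y]$. Also $E_Q\big|E_Q[X|Y]\big|=1-2b_Y$, and likewise for Z. The triangle inequality gives

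$$\|\pi_i-p^*\|=|m_i|\,E_Q\big|E_Q[X|Y]-E_Q[X|Z]\big|\ge2|m_i|\,(b_Z-b_Y).$$

Since $I(X_i;\mathbf Z'_i)\le E\,D(\pi_i\|p^*)\le E\,m_i^2$, every code of every length satisfies

$$EI(\mathbf Z)\le\frac{\delta_n}{2\,(b_Z-b_Y)^2}. \tag{8}$$

In particular, the degraded channel may approach W as n grows, provided that $(b_Z-b_Y)/\sqrt{\delta_n}\to\infty$.

3. The Markov chain $\mathbf Z'_i-X_i-Z_i$ gives

$$I(X_i;\mathbf Z'_i)=I(Z_i;\mathbf Z'_i)+I(X_i;\mathbf Z'_i\mid Z_i).$$

By (5), both terms on the right vanish on average. This recovers the further conclusions of [1]: at rates above capacity a typical output is nearly independent of the others, and the others add almost nothing to what it says about its own input.

## IV Conclusions

The step shape of the EXIT chart follows from a comparison of the design channel with one degraded channel. By (7), the gap to capacity on the first bounds the mean square distance of the extrinsic messages on the second from a constant. The form of the noise enters only in showing that this distance is a norm, which is why Gaussian and discrete channels have the same proof.

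## Appendix A, The upper level of the step

Proof of (4): Condition on $\mathbf Y'_i$. Let a and b be the two most probable values of $X_i$, with conditional probabilities $q_a\ge q_b$. For each value of $Y_i$, the decoder's estimate of $X_i$ differs from at least one of a and b. Its conditional error probability is therefore at least

$$\int\min\{q_aW(y|a),\,q_bW(y|b)\}\,dy\ge\alpha q_b.$$

The guess a does not use $Y_i$, and its conditional error probability is at most $(M-1)q_b$. Hence the symbols $X_i$ can be estimated from $\mathbf Y'_i$ with average error probability at most $(M-1)e_n/\alpha\to0$. Fano's inequality gives $\frac1n\sum_iH(X_i|\mathbf Y'_i)\to0$.

A constant Z is a strict degradation, so the Proposition gives $\frac1n\sum_iH(X_i)\to H(p^*)$. Thus $EI(\mathbf Y)\to H(p^*)$. For a channel of which W is a degraded version, data processing places the EI between $EI(\mathbf Y)$ and $\frac1n\sum_iH(X_i)$, so it has the same limit. ∎

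## Appendix B, The channel properties

*Gaussian channels.* Let $Y=\sqrt{s_0}\,c_X+N$, where $s_0>0$, the $c_x$ are distinct points of $\mathbb R^d$ and N is standard Gaussian. Part 1 of [1] is the case $c_x=\pm1$. For an SNR $s<s_0$, take

$$Z=\sqrt{s/s_0}\;Y+\sqrt{1-s/s_0}\;N',$$

with $N'$ an independent copy of N. The pair $(Y,Z)$ has an everywhere positive density. So $\varphi(Y)=\psi(Z)$ implies $\varphi(y)=\psi(z)$ for Lebesgue almost every $(y,z)$, and $\varphi$ is almost everywhere constant by Fubini's theorem. Overlap holds because the densities $W(y|x)$ are positive. After division by the density of N, they are nonzero multiples of the distinct exponentials $\exp(\sqrt{s_0}\langle c_x,y\rangle)$. These are linearly independent, which gives transparency.

*BSC and BEC.* Both are transparent unless their capacity is zero, and both have overlap unless they are noiseless. For $w>w_0$ the channel V makes further flips or further erasures. In either case some output $z_0$ can be reached from every y, so $\varphi(Y)=\psi(Z)$ forces $\varphi(Y)=\psi(z_0)$.

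*Discrete channels with incremental noisiness.* In Part 2 of [1], the output evolves with w as a finite continuous time Markov chain with rate matrix A. It jumps from l to k at rate $a_{kl}$. Thus $V=e^{(w-w_0)A}$, and $V(k|l)>0$ exactly when $k=l$ or a path of positive rates leads from l to k. Two assumptions are made there:

- "Sufficient transparency": the channel matrix has rank M. This is our transparency.
- From any output of positive probability to any other there is a path of positive rates through such outputs.

Let $w>w_0$ and suppose that $\varphi(Y)=\psi(Z)$ almost surely. Take k with $Q_Z(k)>0$ and $k'$ with $a_{k'k}>0$. Choose l with $Q_Y(l)V(k|l)>0$. Then $V(k'|l)>0$ too, so $\psi(k)=\varphi(l)=\psi(k')$. Hence $\psi$ is constant along the paths, and the degradation is strict. This argument, and so the Proposition, remains valid if the directions of the paths are ignored, as they must be for the BEC.

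If the family contains some $w<w_0$, then W is that channel followed by $e^{(w_0-w)A}$. The directed paths then let every input produce every output of positive probability, which gives overlap.

With only undirected paths and $M>2$, overlap can fail, and (4) can fail with it. Take inputs $-1,0,1$ and two erasure symbols $e_\pm$, where $\pm1$ can be erased only to $e_\pm$ and 0 can be erased to either, symmetrically. Here $|X|$ and Y determine X. Capacity is therefore achieved by protecting the magnitudes with a constant composition code and leaving the signs uncoded, and the other outputs say nothing about an uncoded sign.
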